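\documentclass[leqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spr}{spr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Lyapunov profiles of periodic cellular automata trajectories:\\
a short proof by Gaussian weights}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
Baetens and Gravner showed that the Lyapunov profile of an irreducible periodic
trajectory of a cellular automaton is the Legendre transform of the logarithm of
a spectral radius, and they found the height and location of its peak. We give a
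short proof that quotes nothing from large deviation theory. The lower bound on
the profile comes from a one-line inequality for the weight $e^{-|s|^2}$. It
needs no change of measure, law of large numbers, entropy estimate or convex
duality. The argument works in every dimension and extends to reducible
trajectories.

\medskip
\noindent{\it Mathematics Subject Classification\/}: 37B15, 60F10.

\medskip
\noindent{\it Key words and phrases\/}: branching walk, cellular automaton,
Gaussian weight, Legendre transform, Lyapunov profile.

\section{Introduction}

The instability of a dynamical system is usually measured by the exponential
rate at which small errors grow. In a binary {\it cellular automaton\/}
({\it CA\/}) the smallest error is one flipped site, or {\it defect\/}. Bagnoli,
Rechtman and Ruffo \cite{BRR} let each defect produce a successor at every site
whose next state it would alter, and studied the growth of this population.
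Baetens and Gravner \cite{BG} counted separately the defects that travel at each
velocity $\alpha$. The resulting growth rate $L(\alpha)$ is the {\it Lyapunov
profile\/}.

The central result of their Floquet theory for CA, \cite[Theorem 6.2]{BG},
computes $L$ for a trajectory that is periodic in space and time and is
irreducible. Defects then correspond to paths in a finite graph. If each path is
weighted by $e^{yD}$, where $D$ is its displacement, the total weight grows at a
rate $\Lambda(y)$ given by a spectral radius. The theorem says that $L$ is the
Legendre transform of $\Lambda$, and it locates the maximum of $L$. The upper
bound on $L$ is Chernoff's inequality. The difficulty is to produce enough paths
of a prescribed velocity.

In \cite{BG} this task is left to the large deviation theorem for finite Markov
chains, which goes back to Miller \cite{Mil}. Its usual proof
\cite[Sections 2.3 and 3.1]{DZ} shows that $\Lambda$ is everywhere
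differentiable, changes the measure, proves concentration under the new measure,
and reaches the extreme velocities by convex analysis. There are two more
elementary routes. The method of types, presented by Vidyasagar \cite{Vid},
estimates the number of paths with given edge frequencies. The subadditive method
of Lanford \cite{Lan} first shows that a growth rate exists; see Cerf and Petit
\cite{CP} for a short version for independent real variables, and Daures
\cite{Dau} for Markov chains. Both routes then need a duality argument to
identify the rate as a Legendre transform.

We instead weight a walk at position $s$ by $e^{-|s|^2}$. Over one bounded step,
and up to a bounded factor, this weight is an exponential with slope $-2s$.
Hence, if the total weight grows at least at a given rate for {\it every\/}
exponential, the total Gaussian weight grows almost as fast. On the other hand,
walks that stray a linear distance from the origin have superexponentially small
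weight. So many walks must end near the origin. The infimum in the Legendre
transform enters only as a lower bound valid for all slopes. It does not matter
whether it is attained, and extreme velocities need no separate treatment.

The expansion of $|s+u|^2$ that we use is the one behind Blackwell's
approachability theorem \cite{Bla}. Quadratic exponents also appear in the
generalized canonical ensemble \cite{CETT} and in upper bounds on small-ball
probabilities of martingales \cite{LPS}. We have not seen them used as in
Lemma~\ref{gauss}, and this use is our contribution. The other ingredients are
standard: joining blocks by short paths, as in the subadditive method, and
first-order perturbation of an eigenvalue. We quote only the spectral radius
formula and, to locate the peak, the Perron--Frobenius theorem.

Section~\ref{prelim} contains the definitions and the lemma.
Section~\ref{periodic} proves the theorem, explains by examples two small
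corrections to its statement in \cite{BG}, and then treats reducible
trajectories.

\section{Definitions and basic results}\label{prelim}

\subsection{Lyapunov profiles}

We follow the terminology of \cite{BG}. Let $\Phi$ be the global map of a binary
CA on $\bZ^d$ with finite neighborhood $\cN$, and let $\xi_t=\Phi^t(\eta)$ be a
trajectory. A defect at site $z$ at time $t$ has one successor, at time $t+1$, at
each site where $\xi_{t+1}$ would change if $\xi_t(z)$ were flipped. Let
$\Delta_t(x)$ be the number of defects at $x$ at time $t$. We assume that
$\Delta_0$ is nonzero and finitely supported. With $|\cdot|$ the Euclidean norm,
put
$$
S_t(\alpha,\epsilon)=\sum_{x:\,|x/t-\alpha|<\epsilon}\Delta_t(x),\qquad
L(\alpha)=\lim_{\epsilon\downarrow0}\limsup_{t\to\infty}
\frac1t\log S_t(\alpha,\epsilon).
$$
The profile $L$ is {\it proper\/} if $\liminf$ in place of $\limsup$ gives the
same function. Its maximum $\lambda$ is the {\it maximal Lyapunov exponent\/}
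({\it MLE\/}), and a maximizer is an {\it MLE direction\/}.

\subsection{The expansion graph}

From now on $\eta$ is {\it doubly periodic\/}, with least spatial period $\sigma$
and least temporal period $\pi$. Fix $\pi_0\ge1$ and $\sigma_0\in\bZ^d$ such that
$\Phi^{\pi_0}(\eta)=\eta(\cdot-\sigma_0)$. For $d=1$ we take the least such
$\pi_0$, as in \cite{BG}; for $d>1$ we take $\pi_0=\pi$ and $\sigma_0=0$. In both
cases $\pi_0$ divides $\pi$ and $(\pi/\pi_0)\sigma_0\equiv0\pmod\sigma$.

The {\it expansion graph\/} $\cE$ has vertex set $\bZ_\sigma^d$. Whenever a
single defect at site $i$ at time $0$ has $N>0$ descendants at $i+D$ at time
$\pi_0$, there is an edge $e$ from $i$ to $i+D-\sigma_0\bmod\sigma$, with size
$N(e)=N$ and displacement $D(e)=D$. When counting paths, {\it we regard $e$ as
$N(e)$ distinct parallel edges\/}. Paths may repeat vertices and edges, and
$D(w)$ denotes the sum of the displacements along a path $w$.

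A defect at $x$ at time $n\pi_0$ sees the same environment as one at
$x-n\sigma_0\bmod\sigma$ at time $0$. By induction on $n$, therefore,
\begin{equation}\label{paths}
\Delta_{n\pi_0}(x)=\sum_z\Delta_0(z)\,
\#\{\text{paths $w$ of length $n$ from $z\bmod\sigma$ with $D(w)=x-z$}\}.
\end{equation}
The state $\eta$ is {\it irreducible\/} if, for all $i,j\in\bZ_\sigma^d$, a
defect at $i$ at time $0$ has a descendant in $j+\sigma\bZ^d$ at some positive
multiple of $\pi$. Then $\cE$ is {\it strongly connected\/}: a path of positive
length leads from any vertex to any vertex.

Define matrices $T$ and $W_y$, indexed by edges, and $T'_y$, indexed by vertices,
by
$$
T_{ef}=N(e)\,\ind(e\text{ ends where }f\text{ starts}),\qquad
W_y=\operatorname{diag}\big(\exp\ip y{D(e)}\big),
$$
$$
(T'_y)_{ij}=\sum_{e\text{ from }i\text{ to }j}N(e)\exp\ip y{D(e)},
\qquad y\in\bR^d.
$$
Write $T'=T'_0$ and $\Lambda(y)=\log\spr(TW_y)$, where $\spr$ is the spectral
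radius. Let $I$ be the set of residues modulo $\sigma$ of the initial defects,
and let $P_n(\beta,\epsilon)$ be the number of paths $w$ of length $n$ that start
in $I$ and have $|D(w)-n\beta|<\epsilon n$. Finally, let
$Z_n(y)=\sum_w\exp\ip y{D(w)}$, where the sum is over all paths of length $n$,
from any vertex.

\begin{prop}\label{basic}
For all $\alpha,y\in\bR^d$ and $m\ge1$,
\begin{gather}
\pi_0L(\alpha)=\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}
\frac1n\log P_n(\pi_0\alpha,\epsilon),\label{reduction}\\
\frac1m\log Z_m(y)\ \ge\ \Lambda(y)\ =\ \log\spr(T'_y)\ =\
\lim_{n\to\infty}\frac1n\log Z_n(y).\label{growth}
\end{gather}
Equality \eqref{reduction} also holds with $\liminf$ in place of $\limsup$ on
both sides.
\end{prop}

\begin{proof}
A defect has at most $|\cN|$ successors, all within a bounded distance. Thus
$S_{t'}(\alpha,\epsilon)\le|\cN|^{\pi_0}S_t(\alpha,2\epsilon)$ when $t$ is large
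and $t\le t'\le t+\pi_0$. So, with either $\limsup$ or $\liminf$, we may restrict
time to multiples of $\pi_0$. Now \eqref{reduction} follows from \eqref{paths},
which for large $n$ gives
$$
P_n(\pi_0\alpha,\pi_0\epsilon/2)\le S_{n\pi_0}(\alpha,\epsilon)
\le P_n(\pi_0\alpha,2\pi_0\epsilon)\sum_z\Delta_0(z).
$$

Put $U_{ej}=N(e)\ind(e\text{ ends at }j)$ and
$V_{ie}=\ind(e\text{ starts at }i)\exp\ip y{D(e)}$. Then $TW_y=UV$ and $T'_y=VU$
have the same nonzero eigenvalues. Moreover $Z_n(y)=\|(T'_y)^n\|$, where the
matrix norm $\|\cdot\|$ is the sum of the absolute values of the entries. So
\eqref{growth} is the spectral radius formula
$\|A^m\|^{1/m}\ge\spr(A)=\lim_n\|A^n\|^{1/n}$, valid for every square matrix $A$
\cite[Section 5.6]{HJ}.
\end{proof}

\subsection{Gaussian weights}

\begin{lemma}\label{gauss}
Let $B$ be a finite set, and let $u:B\to\bR^d$ satisfy $|u|\le C$ and
$$
\sum_{b\in B}e^{\ip y{u(b)}}\ge M>0\qquad\text{for all }y\in\bR^d.
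$$
Fix $\epsilon>0$. For all large $k$, at least $\frac12(Me^{-C^2})^k$ words
$(b_1,\dots,b_k)\in B^k$ are {\em balanced}, in the sense that
$|u(b_1)+\dots+u(b_k)|<\epsilon k$.
\end{lemma}

\begin{proof}
Give a word the weight $\exp(-|u(b_1)+\dots+u(b_k)|^2)$. For every $s\in\bR^d$,
\begin{equation}\label{key}
\sum_{b\in B}e^{-|s+u(b)|^2}\ \ge\ e^{-|s|^2-C^2}\sum_{b\in B}e^{\ip{-2s}{u(b)}}
\ \ge\ Me^{-C^2}\,e^{-|s|^2}.
\end{equation}
By induction, the words of length $k$ have total weight at least $(Me^{-C^2})^k$.
The unbalanced ones contribute at most $|B|^ke^{-\epsilon^2k^2}$, which for large
$k$ is less than half of this amount. Each balanced word contributes at most $1$.
\end{proof}

\section{Periodic initial states}\label{periodic}

\subsection{Variational principle in the irreducible case}

For $d=1$ the following is Theorem 6.2 of \cite{BG}, with two corrections. The
factor $1/\pi_0$, which converts steps in $\cE$ to steps of the CA, is missing
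from the formulas there. Also, $c_e$ is defined there by
$(T^n)_{ee}\sim c_e\lambda_1^n$. Such constants need not exist, and when they do
they equal ours. See Section~\ref{examples} for both points.

\begin{theorem}\label{main}
Suppose that $\eta$ is irreducible, or only that $\cE$ is strongly connected.
Then $L$ is proper, does not depend on $\Delta_0$, and equals
\begin{equation}\label{profile}
L(\alpha)=\inf_{y\in\bR^d}\Big(-\ip y\alpha+\frac1{\pi_0}\Lambda(y)\Big).
\end{equation}
With $\lambda_1=\spr(T)=\spr(T')$, the MLE is $\lambda=\pi_0^{-1}\log\lambda_1$.
The limits
$$
c_e=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\lambda_1^{-j}(T^j)_{ee}
$$
exist, and the unique MLE direction is $\pi_0^{-1}\sum_ec_eD(e)$.
\end{theorem}

\begin{proof}
Fix $\alpha$, and put $\beta=\pi_0\alpha$ and $F=\inf_y(\Lambda(y)-\ip y\beta)$.
The first two steps show that the right side of \eqref{reduction} equals $F$,
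with either $\limsup$ or $\liminf$. This gives \eqref{profile}, properness, and
independence of $\Delta_0$.

\medskip
\noindent{\it Step 1: upper bound.\/}
A path counted by $P_n(\beta,\epsilon)$ contributes at least
$\exp(n\ip y\beta-n\epsilon|y|)$ to $Z_n(y)$. By \eqref{growth},
$$
\limsup_{n\to\infty}\frac1n\log P_n(\beta,\epsilon)
\le\Lambda(y)-\ip y\beta+\epsilon|y|.
$$
Let $\epsilon\downarrow0$ and then take the infimum over $y$.

\medskip
\noindent{\it Step 2: lower bound.\/}
We may assume that $F>-\infty$. Let $r=\sigma^d$ and $C=\max_e|D(e)-\beta|$. Fix
$\epsilon>0$ and an integer $m>Cr/\epsilon$. Let $B$ be the set of all paths of
length $m$, and let $u(b)=D(b)/m-\beta$. Then $|u|\le C$ and, by \eqref{growth},
$$
\sum_{b\in B}e^{\ip y{u(b)}}=Z_m(y/m)\,e^{-\ip y\beta}\ge e^{mF}
\qquad\text{for all }y.
$$
For large $n$ and $k=\lfloor n/(m+r)\rfloor$, Lemma~\ref{gauss} provides at least
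$\frac12e^{k(mF-C^2)}$ balanced words in $B^k$.

Turn each of them into a path $w$ of length $n$. Start at a vertex in $I$ and
traverse $b_1,\dots,b_k$ in order, reaching the start of each by a connecting
path of length less than $r$; then continue arbitrarily up to length $n$. The
word can be read off from $w$ and the $k$ connecting lengths, so at most $r^k$
words give the same $w$. Since $(n-km)/n\to r/(m+r)$, for large $n$ we have
$$
|D(w)-n\beta|\le\epsilon km+C(n-km)<2\epsilon n.
$$
Therefore
$$
\liminf_{n\to\infty}\frac1n\log P_n(\beta,2\epsilon)\ge\frac{mF-C^2-\log r}{m+r},
$$
and the right side tends to $F$ as $m\to\infty$.

\medskip
\noindent{\it Step 3: the peak.\/}
We have $F\le\Lambda(0)=\log\lambda_1$, with equality exactly when $y=0$
minimizes $\Lambda(y)-\ip y\beta$. This function is convex, by \eqref{growth} and
H\"older's inequality. It thus remains to show that the $c_e$ exist and that
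$\Lambda$ is differentiable at $0$, with gradient $\sum_ec_eD(e)$.

The Perron--Frobenius theorem \cite[Theorem 8.4.4]{HJ} says that the spectral
radius of an irreducible nonnegative matrix is a positive simple eigenvalue, with
strictly positive left and right eigenvectors. It applies to every $TW_y$, as
$\cE$ is strongly connected. Let $\ell$ be such a left eigenvector of $T$, let
$Q=\{v\ge0:\ell v=1\}$, and let $h_y\in Q$ be such a right eigenvector of $TW_y$.
The set $Q$ is compact, and $h_0$ is the only solution of $Tv=\lambda_1v$ in $Q$.
Hence
\begin{equation}\label{compact}
v_n\in Q\ \text{ and }\ Tv_n-\lambda_1v_n\to0\qquad\text{imply}\qquad v_n\to h_0.
\end{equation}

We use this twice. First, $T/\lambda_1$ maps the convex set $Q$ into itself. For
$v\in Q$ the averages $v_n=\frac1n\sum_{j<n}(T/\lambda_1)^jv$ satisfy the
hypothesis of \eqref{compact}, by telescoping. Taking for $v$ the vector whose
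only nonzero entry is $v(e)=1/\ell(e)$, we find that $c_e$ exists and equals
$\ell(e)h_0(e)$. Second,
\begin{equation}\label{perturb}
\exp\Lambda(y)=\ell\,TW_yh_y=\lambda_1\sum_e\ell(e)h_y(e)\exp\ip y{D(e)},
\end{equation}
where the positive coefficients $\ell(e)h_y(e)$ sum to $1$. As $y\to0$, this
eigenvalue tends to $\lambda_1$ and $TW_y\to T$, so $h_y\to h_0$ by
\eqref{compact}. Expanding the exponentials in \eqref{perturb} now gives
$$
\Lambda(y)=\log\lambda_1+\Big\langle y,\sum_ec_eD(e)\Big\rangle+o(|y|),
$$
as required.
\end{proof}

\subsection{Examples for {\it Rule 105\/} and {\it Rule 23\/}}\label{examples}

Both rules have $d=1$ and $\cN=\{-1,0,1\}$. {\it Rule 105\/} returns one plus the
sum of its inputs, modulo $2$. The state $\eta\equiv0$ has $\sigma=1$ and
$\pi_0=2$. Every defect has three successors, so $\lambda=\log3$, whereas
$T'=(9)$. The factor $1/\pi_0$ is therefore necessary. It is also present in the
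numerical values of \cite{BG}: their {\it Rule 22\/} example with $\pi_0=3$ has
$\spr(T')=(5+\sqrt{73})/2$, and the reported MLE, $0.638$, is one third of the
logarithm of this number.

{\it Rule 23\/} returns the opposite of the majority of its inputs. It fixes
$\eta=(01)^\infty$, on which a defect at $x$ has successors at $x\pm1$ only. This
state is irreducible, with $\lambda_1=2$. For $n\ge1$, the ratio
$(T^n)_{ee}/\lambda_1^n$ alternates between $0$ and $1/2$, so averaging is needed
in the definition of $c_e$. It gives $c_e=1/4$ for each of the four edges, and
the MLE direction $0$.

\subsection{Variational principle in the reducible case}

Without irreducibility, \cite[Theorem 6.3]{BG} expresses $L$ as a supremum of
entropies over measures and stochastic matrices. Our argument gives a formula in
terms of spectral radii instead. The only addition is to sort the blocks before
joining them; compare the slicing and stitching of trajectories in \cite{Dau}.

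A {\it class\/} is a strongly connected component of $\cE$ that contains a cycle.
A {\it chain\/} is a nonempty sequence $(G_1,\dots,G_q)$ of distinct classes,
with $G_1$ reachable from $I$ and each later class reachable from the preceding
one. Let $\Lambda_G(y)$ be the logarithm of the spectral radius of $T'_y$
restricted to the class $G$.

\begin{theorem}
For every doubly periodic $\eta$ and every $\Delta_0$, the profile is proper and
$$
L(\alpha)=\max_{(G_1,\dots,G_q)}\ \inf_{y\in\bR^d}
\Big(-\ip y\alpha+\frac1{\pi_0}\max_{1\le a\le q}\Lambda_{G_a}(y)\Big).
$$
The outer maximum is over all chains, and is $-\infty$ if there are none.
\end{theorem}

\begin{proof}
The classes met by a path from $I$ of length at least $\sigma^d$ form a chain,
and there are finitely many chains. Fix one, and delete from $\cE$ all classes
that are not in it. The remaining part of $T'_y$ is block triangular, so the
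logarithm of its spectral radius is $\max_a\Lambda_{G_a}(y)$. Step 1, applied to
the paths in this subgraph, gives the upper bound.

For the lower bound, fix a chain and repeat Step 2 with $\max_a\Lambda_{G_a}$ in
place of $\Lambda$. Let $B$ consist of the paths of length $m$ that lie within a
single $G_a$. The spectral radius formula for each $G_a$ shows that
Lemma~\ref{gauss} again applies with $M=e^{mF}$. Sort the letters of each
balanced word by their class, keeping their order within each class. This
preserves balance and is at most $q^k$-to-one. For a sorted word the connecting
paths exist, and so does the final continuation, as the last letter ends in a
class. The rest of Step 2 is unchanged, except that $\log r$ becomes $\log(qr)$.
\end{proof}

\section{Conclusions and open problems}

The lower bound on a periodic Lyapunov profile rests on inequality \eqref{key}
and on the fact that pieces of defect paths can be joined after a bounded delay.
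The second property is not available for random initial states, which suggests
two questions.

\begin{enumerate}
\item Can Gaussian weights be combined with random delays to prove that the
profiles of the stripes rules of \cite{BG}, such as {\it Rule 38\/}, are proper?
\item Is there a useful class of aperiodic trajectories for which pieces of
length $m$ can be joined with delay $o(m)$, and for which the profile is a
Legendre transform?
\end{enumerate}

\begin{thebibliography}{CETT}

\bibitem[BG]{BG} J.~M.~Baetens, J.~Gravner, {\it Stability of cellular automata
trajectories revisited: branching walks and Lyapunov profiles\/},
{\tt arXiv:1406.5553}, version of April 11, 2016.

\bibitem[Bla]{Bla} D.~Blackwell, {\it An analog of the minimax theorem for vector
payoffs\/}, Pacific Journal of Mathematics 6 (1956), 1--8.

\bibitem[BRR]{BRR} F.~Bagnoli, R.~Rechtman, S.~Ruffo, {\it Damage spreading and
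Lyapunov exponents in cellular automata\/}, Physics Letters A 172 (1992), 34--38.

\bibitem[CETT]{CETT} M.~Costeniuc, R.~S.~Ellis, H.~Touchette, B.~Turkington,
{\it The generalized canonical ensemble and its universal equivalence with the
microcanonical ensemble\/}, Journal of Statistical Physics 119 (2005),
1283--1329.

\bibitem[CP]{CP} R.~Cerf, P.~Petit, {\it A short proof of Cram\'er's theorem in
$\bR$\/}, {\tt arXiv:1002.3496}.

\bibitem[Dau]{Dau} L.~Daures, {\it Large deviations for possibly reducible Markov
chains on discrete state spaces\/}, {\tt arXiv:2507.11166}.

\bibitem[DZ]{DZ} A.~Dembo, O.~Zeitouni, {\it Large Deviations Techniques and
Applications\/}, second edition, Springer, 1998.

\bibitem[HJ]{HJ} R.~A.~Horn, C.~R.~Johnson, {\it Matrix Analysis\/}, second
edition, Cambridge University Press, 2013.

\bibitem[Lan]{Lan} O.~E.~Lanford, {\it Entropy and equilibrium states in
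classical statistical mechanics\/}, in Lecture Notes in Physics 20, Springer,
1973.

\bibitem[LPS]{LPS} J.~R.~Lee, Y.~Peres, C.~K.~Smart, {\it A Gaussian upper bound
for martingale small-ball probabilities\/}, {\tt arXiv:1405.5980}.

\bibitem[Mil]{Mil} H.~D.~Miller, {\it A convexity property in the theory of
random variables defined on a finite Markov chain\/}, Annals of Mathematical
Statistics 32 (1961), 1260--1270.

\bibitem[Vid]{Vid} M.~Vidyasagar, {\it An elementary derivation of the large
deviation rate function for finite state Markov chains\/}, {\tt arXiv:1309.3663}.

\end{thebibliography}
\end{document}
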